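\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\I}{{\rm i}}
\DeclareMathOperator{\dom}{Dom}

\begin{document}
\baselineskip=17pt
\parskip 6pt

\title{An Elementary Solution of the Two Spectra Inverse Problem
  for Semi-Infinite Jacobi Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{5.75in}
  \centerline{{\bf Abstract}} \bigskip
  Silva and Weder showed that two discrete spectra and one
  boundary condition determine a semi-infinite Jacobi operator,
  and they characterized the pairs of spectra that occur. We give
  a short real-variable proof of their theorem. The normalizing
  constants are found by solving a linear system, using the
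  partial fraction expansions of a finite product and of its
  reciprocal. The same argument settles the Dirichlet-Neumann
  case.
\end{minipage}
\end{center}

\section{Introduction}
\label{sec:intro}
Given real numbers $q_k$ and positive numbers $b_k$,
$k\in\mathbb{N}$, let the matrix
\begin{equation}
  \label{eq:matrix}
  \begin{pmatrix}
    q_1 & b_1 & 0 & \cdots\\
    b_1 & q_2 & b_2 & \\
    0 & b_2 & q_3 & \ddots\\
    \vdots & & \ddots & \ddots
  \end{pmatrix}
\end{equation}
act on finitely supported sequences, and let $J$ be the closure of
this operator in $l_2(\mathbb{N})$. If $J\ne J^*$, the
self-adjoint extensions $J(g)$ of $J$ are labelled by a boundary
condition at infinity, $g\in\mathbb{R}\cup\{+\infty\}$. If
$J=J^*$, the symbol $J(g)$ just means $J$. With
$\{e_k\}_{k=1}^\infty$ the canonical basis, the boundary
conditions at the origin correspond to the operators
\begin{equation*}
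  J_h(g):=J(g)-hE\,,\qquad E:=\langle\cdot,e_1\rangle e_1\,,
  \qquad h\in\mathbb{R}\,,
\end{equation*}
and to the operator $J_\infty(g)$ obtained by deleting the first
row and column of (\ref{eq:matrix}).

Suppose that $J(g)$ has discrete spectrum. Silva and Weder
\cite[Theorems 3.3 and 3.4]{SW} proved that the spectra
$\{\mu_k\}_k$ of $J_{h_1}(g)$ and $\{\lambda_k\}_k$ of
$J_{h_2}(g)$, together with one of the distinct real numbers
$h_1,h_2$, determine the other number and $J(g)$. They also proved
that two sequences arise in this way, with $h_1<h_2$, exactly when
they interlace, $\sum_k(\mu_k-\lambda_k)$ converges, and the
polynomials form a dense subspace of $L_2(\mathbb{R},d\rho)$ for
an explicit measure $\rho$. These are Theorems \ref{thm:unique}
and \ref{thm:main} below. They are a discrete counterpart of the
Borg-Marchenko theorem \cite{Borg,Mar}.

The proof in \cite{SW} uses analytic perturbation theory, the
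product and series representations of meromorphic Herglotz
functions due to Kre\u{\i}n and \v{C}ebotarev
\cite[Chap.~VII]{Levin}, asymptotics of the Weyl function, and the
theory of $N$-extremal measures. Ours needs none of these. Its
only spectral ingredients are the eigenvector expansion and the
Gram-Schmidt procedure. They reduce the problem to the system
\begin{equation*}
  \sum_k\frac{w_k}{\mu_n-\lambda_k}=1\quad\text{for all } n
\end{equation*}
in positive summable unknowns $w_k$. Expanding a finite product
$\prod_k(\mu_k-t)/(\lambda_k-t)$ in partial fractions, we get in
the limit a solution with $\sum_kw_k\le\sum_k(\mu_k-\lambda_k)$.
Expanding its reciprocal, we find that every solution obeys the
opposite inequality and coincides with the one constructed. This
gives existence, uniqueness and the trace formula together.

For finite matrices the solution of this system is classical and
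is usually associated with L\"owner \cite{Low}; see \cite{Lynch}
for the system and \cite{dBG} for the reconstruction of finite
Jacobi matrices. In infinite dimensions the closest results we
know, apart from \cite{SW}, are the abstract Borg theorem of Liang
and Treil \cite{LT} for compact operators, and the work of
Dobosevych and Hryniv \cite{DH} on general rank one perturbations
of operators with uniformly separated eigenvalues. Both rely on
complex analysis, as does the extension of \cite{SW} to mixed data
in \cite{Hat}. Approximation by finite products is a familiar
device (see \cite{LT} and \cite[Section 4]{Hat}), and dividing out
pairs of zeros and poles is the idea behind Kre\u{\i}n's
factorization (see \cite{BT}). What we have not found elsewhere is
the use of identity (\ref{eq:key}) below, which is such a division
carried out on the weights, to replace the function theory
altogether.

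Section \ref{sec:prelim} proves two standard lemmas. Section
\ref{sec:finite} contains the proof of the main theorem. Section
\ref{sec:dn} applies the method to the pair $J(g)$, $J_\infty(g)$,
and the Appendix matches the conditions obtained there with those
of \cite{SW}. The main theorem does not depend on these last two
parts.

\section{Preliminaries}
\label{sec:prelim}
We recall the meaning of $g$. Let $v$ and $v'$ solve
$b_{k-1}f_{k-1}+q_kf_k+b_kf_{k+1}=0$, $k\ge2$, with initial values
$(f_1,f_2)=(1,-q_1/b_1)$ and $(0,1/b_1)$, respectively. Put
$v(g):=v+gv'$ and $v(+\infty):=v'$. If $J\ne J^*$, then $J(g)$ is
the restriction of $J^*$ by the condition
\begin{equation*}
  \lim_{n\to\infty}b_n\bigl(v_n(g)f_{n+1}-v_{n+1}(g)f_n\bigr)=0\,,
\end{equation*}
and $g\mapsto J(g)$ is a bijection onto the self-adjoint
extensions of $J$ in $l_2(\mathbb{N})$ \cite[Lemma 2.20]{TeBook}.
We use this only as a labelling. By a \emph{self-adjoint Jacobi
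operator} we mean any self-adjoint extension $A$, in
$l_2(\mathbb{N})$, of an operator $J$ as above. It determines $J$,
through the numbers $\langle Ae_j,e_k\rangle$, and then $g$ if
$J\ne J^*$. Adding a real multiple of $E$ to $A$ gives another
self-adjoint Jacobi operator. Discreteness of the spectrum, that
is, compactness of the resolvent, is preserved under bounded
symmetric perturbations.

An infinite real set without finite accumulation points will be
listed in increasing order as $\{\lambda_k\}_{k\in M}$, where $M$
is an interval of integers. If $k$ is the largest element of $M$,
we put $\lambda_{k+1}:=+\infty$. The notation $S\uparrow M$ means
that $S$ runs through an increasing sequence of finite sets with
union $M$.

If $Au=\lambda u$, the three-term recurrence gives
$\langle u,e_n\rangle=P_{n-1}(\lambda)\langle u,e_1\rangle$, where
$P_0=1$ and $P_n$ is a real polynomial of degree $n$ with positive
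leading coefficient. So the eigenvalues of $A$ are simple, and its
spectrum is discrete as soon as it has no finite accumulation
points. In that case let $\sigma(A)=\{\lambda_k\}_{k\in M}$, and
let $u_k$ be the eigenvector for $\lambda_k$ with first entry $1$.
The \emph{normalizing constants} and the \emph{spectral measure}
of $A$ are
\begin{equation*}
  \alpha_k:=\|u_k\|^2\,,\qquad
  \rho:=\sum_{k\in M}\alpha_k^{-1}\delta_{\lambda_k}\,.
\end{equation*}
The following lemma is classical, cf. \cite{Akh,Simon}.

\begin{lemma}
  \label{lem:measure}
  The map $A\mapsto\rho$ is a bijection from the self-adjoint
  Jacobi operators with discrete spectrum onto the probability
  measures whose support is infinite and has no finite
  accumulation points, and for which the polynomials form a dense
  subspace of $L_2(\mathbb{R},d\rho)$. Moreover, a unitary map
  $U$ onto $L_2(\mathbb{R},d\rho)$ carries $e_1$ to $1$ and $A$ to
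  the operator $T$ of multiplication by $t$.
\end{lemma}
\begin{proof}
  The vectors $\alpha_k^{-1/2}u_k$ form an orthonormal basis.
  Hence $(Uf)(\lambda_k):=\langle f,u_k\rangle$ defines a unitary
  map with $A=U^{-1}TU$ and $Ue_n=P_{n-1}$. Thus
  $\{P_n\}_{n=0}^\infty$ is an orthonormal basis of
  $L_2(\mathbb{R},d\rho)$, and $\rho$ has the stated properties.
  The $P_n$ result from applying the Gram-Schmidt procedure to
  $1,t,t^2,\dots$, so $\rho$ determines $U$, and therefore $A$.

  Conversely, given such a $\rho$, this procedure yields an
  orthonormal basis of real polynomials $P_n$, with $P_0=1$.
  Define $Ue_n:=P_{n-1}$ and $A:=U^{-1}TU$. The real symmetric
  matrix $\int tP_mP_n\,d\rho$ has zero entries for $\abs{m-n}>1$
  and positive entries for $\abs{m-n}=1$. So $A$ is a self-adjoint
  Jacobi operator, and its spectrum is the support of $\rho$.
  Since $Uu_k$ is the indicator function of $\{\lambda_k\}$
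  divided by $\rho(\{\lambda_k\})$, we have
  $\alpha_k^{-1}=\rho(\{\lambda_k\})$.
\end{proof}

The second lemma is the usual secular equation. For real
$\mu\notin\sigma(A)$ put
\begin{equation*}
  F(\mu):=\int_{\mathbb{R}}\frac{d\rho(t)}{\mu-t}
  =\sum_{k\in M}\frac{\alpha_k^{-1}}{\mu-\lambda_k}\,.
\end{equation*}
This function is continuous and strictly decreasing on each
interval of its domain. It runs from $+\infty$ to $-\infty$ on the
bounded intervals. It runs from $+\infty$ to $0$ to the right of
the largest eigenvalue, if there is one, and it is negative to the
left of the smallest, if there is one.

\begin{lemma}
  \label{lem:secular}
  For $s>0$ the eigenvalues of $A+sE$ are the solutions of
  $sF(\mu)=1$. There is exactly one in each interval
  $(\lambda_k,\lambda_{k+1})$, $k\in M$, and there are no others.
\end{lemma}
\begin{proof}
  Under $U$ the eigenvalue equation becomes
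  $(\mu-t)\varphi(t)=s\int\varphi\,d\rho$, with $\varphi\ne0$. The
  right side cannot vanish, for then $\varphi$ would be supported
  at a single point and would have nonzero integral. Hence
  $\mu\notin\sigma(A)$ and $\varphi$ is a multiple of
  $(\mu-t)^{-1}$. This function lies in $\dom(T)$, and it solves
  the equation if and only if $sF(\mu)=1$. The behavior of $F$
  gives the rest.
\end{proof}

\section{Finite coupling constants}
\label{sec:finite}

\subsection{Reconstruction from two spectra}
The next lemma is the heart of the proof. It involves no
operators.

\begin{lemma}
  \label{lem:system}
  Let $\lambda_k<\mu_k<\lambda_{k+1}$, $k\in M$, be sequences
  without finite accumulation points. Put $d_k:=\mu_k-\lambda_k$
  and $\Delta:=\sum_{k\in M}d_k\le\infty$. The system
  \begin{equation}
    \label{eq:system}
    \sum_{k\in M}\frac{w_k}{\mu_n-\lambda_k}=1\,,\qquad n\in M\,,
  \end{equation}
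  has a positive summable solution if and only if $\Delta<\infty$.
  In that case the only such solution is
  \begin{equation}
    \label{eq:a}
    a_n:=d_n\prod_{\substack{k\in M\\k\ne n}}
    \frac{\mu_k-\lambda_n}{\lambda_k-\lambda_n}\,,
    \qquad n\in M\,,
  \end{equation}
  and $\sum_{n\in M}a_n=\Delta$.
\end{lemma}
\begin{proof}
  For finite $S\subset M$ put $\Delta_S:=\sum_{k\in S}d_k$ and
  \begin{equation*}
    R_S(t):=\prod_{k\in S}\frac{\mu_k-t}{\lambda_k-t}
    =\prod_{k\in S}\left(1+\frac{d_k}{\lambda_k-t}\right).
  \end{equation*}
  By interlacing, $R_S(\lambda_k)>0$ for $k\notin S$. Expand in
  partial fractions:
  \begin{equation}
    \label{eq:fractions}
    R_S(t)=1+\sum_{n\in S}\frac{a_n^S}{\lambda_n-t}\,,\qquad
    \frac{1}{R_S(t)}=1-\sum_{n\in S}\frac{c_n^S}{\mu_n-t}\,.
  \end{equation}
  Here $a_n^S=d_nR_{S\setminus\{n\}}(\lambda_n)>0$, and comparing
  the coefficients of $1/t$ at infinity gives
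  $\sum_{n\in S}a_n^S=\sum_{n\in S}c_n^S=\Delta_S$.

  Suppose that $\Delta<\infty$. Then the product (\ref{eq:a})
  converges absolutely, and $a_n^S\to a_n>0$ as $S\uparrow M$. By
  Fatou's lemma,
  \begin{equation}
    \label{eq:fatou}
    \sum_{n\in M}a_n\le\Delta\,.
  \end{equation}
  For $n\in S$, the first expansion at $t=\mu_n$ reads
  $\sum_{k\in S}a_k^S/(\mu_n-\lambda_k)=1$. The terms with
  $\abs{\mu_n-\lambda_k}>r$ contribute at most $\Delta/r$ in
  absolute value, both to this sum and to
  $\sum_{k\in M}a_k/(\mu_n-\lambda_k)$, and only finitely many
  terms remain. Letting $S\uparrow M$ and then $r\to\infty$, we
  see that $\{a_k\}_k$ solves (\ref{eq:system}).

  Conversely, let $\{w_k\}_k$ be a positive solution with
  $W:=\sum_kw_k<\infty$. Put $t=\lambda_k$ in the second
  expansion, multiply by $w_k$, and sum over $k\in M$. Since
  $1/R_S$ vanishes at $\lambda_k$ for $k\in S$, the equations
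  (\ref{eq:system}) give
  \begin{equation}
    \label{eq:key}
    \sum_{k\notin S}\frac{w_k}{R_S(\lambda_k)}=W-\Delta_S\,.
  \end{equation}
  The terms on the left are positive, so $\Delta\le W<\infty$.
  Now fix $n\in S$, subtract (\ref{eq:key}) from the same identity
  for $S\setminus\{n\}$, and divide by $d_n$. As
  \begin{equation*}
    \frac{1}{R_{S\setminus\{n\}}(\lambda_k)}-\frac{1}{R_S(\lambda_k)}
    =\frac{d_n}{R_S(\lambda_k)(\lambda_n-\lambda_k)}\,,
    \qquad k\notin S\,,
  \end{equation*}
  the result is
  \begin{equation*}
    \frac{w_n}{a_n^S}
    +\sum_{k\notin S}\frac{w_k}{R_S(\lambda_k)(\lambda_n-\lambda_k)}
    =1\,.
  \end{equation*}
  By (\ref{eq:key}) the sum is at most
  $W/\min_{k\notin S}\abs{\lambda_n-\lambda_k}$ in absolute value,
  so it tends to zero as $S\uparrow M$. Hence $w_n=a_n$. Finally,
  $\Delta\le W=\sum_na_n\le\Delta$ by (\ref{eq:fatou}).
\end{proof}

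\begin{theorem}[Silva and Weder]
  \label{thm:unique}
  Let $J(g)$ have discrete spectrum and let $h_1\ne h_2$ be real.
  From $\sigma(J_{h_1}(g))$, $\sigma(J_{h_2}(g))$ and either one
  of $h_1,h_2$, one can recover the other, the operator $J$, and,
  when $J\ne J^*$, the parameter $g$.
\end{theorem}
\begin{proof}
  Suppose first that $h_1<h_2$, and let $A:=J_{h_2}(g)$ have
  eigenvalues $\lambda_k$ and normalizing constants $\alpha_k$.
  Then $J_{h_1}(g)=A+(h_2-h_1)E$. By Lemma \ref{lem:secular} its
  eigenvalues satisfy $\lambda_k<\mu_k<\lambda_{k+1}$, and the
  numbers $w_k=(h_2-h_1)/\alpha_k$ solve (\ref{eq:system}). Their
  sum is $h_2-h_1$, so Lemma \ref{lem:system} yields
  \begin{equation}
    \label{eq:recover}
    h_2-h_1=\Delta\,,\qquad \alpha_n^{-1}=a_n/\Delta\,.
  \end{equation}
  Thus the spectra determine $h_2-h_1$ and, by Lemma
  \ref{lem:measure}, the operator $A$. Knowing one of $h_1,h_2$,
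  we obtain the other and $J(g)=A+h_2E$. If $h_1>h_2$, we
  interchange the two spectra.

  It remains to check that the data tell us which case occurs. The
  bounded intervals between neighboring points of
  $\sigma(J_{h_1}(g))\cup\sigma(J_{h_2}(g))$ form two families,
  according to the spectrum that contains the left endpoint. Their
  total length is infinite, while by (\ref{eq:recover}) the family
  belonging to the larger of $h_1,h_2$ has finite total length.
  This identifies the larger one.
\end{proof}

When both $h_1$ and $h_2$ are given, the uniqueness is due to
Teschl \cite{Te}.

\subsection{Characterization of the spectra}

\begin{theorem}[Silva and Weder]
  \label{thm:main}
  Let $h_1\in\mathbb{R}$, and let $\{\lambda_k\}_k$ and
  $\{\mu_k\}_k$ be infinite real sequences with no finite
  accumulation points. There exist $h_2>h_1$ and an operator
  $J(g)$ with
  \begin{equation*}
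    \sigma(J_{h_1}(g))=\{\mu_k\}_k\,,\qquad
    \sigma(J_{h_2}(g))=\{\lambda_k\}_k
  \end{equation*}
  if and only if the four conditions below hold. In that case
  $h_2$, $J$ and, when $J\ne J^*$, also $g$ are unique.
  \begin{enumerate}[\ a)]
  \item The sequences interlace, with
    $\min_k\lambda_k<\min_k\mu_k$ if they are bounded below and
    $\max_k\lambda_k<\max_k\mu_k$ if they are bounded above. That
    is, they can be listed so that
    $\lambda_k<\mu_k<\lambda_{k+1}$, $k\in M$.
  \item $\Delta:=\sum_{k\in M}(\mu_k-\lambda_k)<\infty$.
  \item With
    \begin{equation*}
      \tau_n^{-1}:=\frac{\mu_n-\lambda_n}{\Delta}
      \prod_{\substack{k\in M\\k\ne n}}
      \frac{\mu_k-\lambda_n}{\lambda_k-\lambda_n}\,,
    \end{equation*}
    one has $\sum_{k\in M}\lambda_k^{2m}/\tau_k<\infty$ for every
    integer $m\ge0$.
  \item The zero sequence is the only complex sequence
    $\{\beta_k\}_{k\in M}$ with
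    $\sum_{k}\abs{\beta_k}^2/\tau_k<\infty$ and
    $\sum_{k}\beta_k\lambda_k^m/\tau_k=0$ for every integer
    $m\ge0$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Under a) and b), Lemma \ref{lem:system} shows that the numbers
  $\tau_k^{-1}=a_k/\Delta$ are positive and add up to $1$. So
  $\rho:=\sum_k\tau_k^{-1}\delta_{\lambda_k}$ is a probability
  measure. Conditions c) and d) say precisely that the polynomials
  belong to $L_2(\mathbb{R},d\rho)$ and are dense there.

  If the sequences are the two spectra, then a) holds by Lemma
  \ref{lem:secular}. By (\ref{eq:recover}), b) holds and $\rho$ is
  the spectral measure of $J_{h_2}(g)$. Lemma \ref{lem:measure}
  then gives c) and d).

  Conversely, assume a)--d). Lemma \ref{lem:measure} provides a
  self-adjoint Jacobi operator $A$ with spectral measure $\rho$.
  Put $h_2:=h_1+\Delta$ and $J(g):=A+h_2E$. Then $J_{h_2}(g)=A$
  has spectrum $\{\lambda_k\}_k$, and $J_{h_1}(g)=A+\Delta E$.
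  Since $\{a_k\}_k$ solves (\ref{eq:system}), we have
  $\Delta F(\mu_n)=1$ for every $n$. As there is one $\mu_n$ in
  each interval $(\lambda_n,\lambda_{n+1})$, Lemma
  \ref{lem:secular} gives $\sigma(J_{h_1}(g))=\{\mu_k\}_k$.
  Uniqueness follows from Theorem \ref{thm:unique}.
\end{proof}

\section{The Dirichlet-Neumann pair}
\label{sec:dn}

\subsection{Reconstruction from two spectra}
Let $A:=J(g)$ have discrete spectrum $\{\lambda_k\}_{k\in M}$. The
operator $J_\infty(g)$ acts in $\{e_1\}^\perp$ as $(I-E)A$, on the
domain $\dom(A)\cap\{e_1\}^\perp$. Since $A$ differs from
$0\oplus J_\infty(g)$ by a bounded symmetric operator,
$J_\infty(g)$ is self-adjoint with discrete spectrum. Under $U$
its eigenvalue equation says that $(\mu-t)\varphi(t)$ is constant
and $\int\varphi\,d\rho=0$. As in Lemma \ref{lem:secular}, the
constant is not zero, so the eigenvalues are the zeros of $F$.
There is one between any two consecutive $\lambda_k$, and there
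are no others.

Choose the indices so that $0\in M$, and put
$M':=M\setminus\{0\}$. We list such an interlacing sequence as
$\{\nu_k\}_{k\in M'}$, where
\begin{equation}
  \label{eq:dn-order}
  \lambda_{k-1}<\nu_k<\lambda_k\quad(k>0)\,,\qquad
  \lambda_k<\nu_k<\lambda_{k+1}\quad(k<0)\,.
\end{equation}
The numbers
$\varepsilon_k:=(\lambda_k-\nu_k)/(\lambda_k-\lambda_0)$,
$k\in M'$, then lie in $(0,1)$.

\begin{lemma}
  \label{lem:dn}
  Let two sequences without finite accumulation points satisfy
  (\ref{eq:dn-order}). The system
  \begin{equation}
    \label{eq:dn-system}
    \sum_{k\in M}p_k=1\,,\qquad
    \sum_{k\in M}\frac{p_k}{\nu_n-\lambda_k}=0\quad(n\in M')
  \end{equation}
  has a positive solution if and only if
  $\sum_{k\in M'}\varepsilon_k<\infty$. In that case the only such
  solution is
  \begin{equation}
    \label{eq:dn-a}
    a_0:=\prod_{k\in M'}(1-\varepsilon_k)\,,\qquad
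    a_n:=\varepsilon_n\prod_{\substack{k\in M'\\k\ne n}}
    \frac{\nu_k-\lambda_n}{\lambda_k-\lambda_n}\quad(n\in M')\,.
  \end{equation}
\end{lemma}
\begin{proof}
  For finite $S\subset M'$ let
  $R_S(t):=\prod_{k\in S}(\nu_k-t)/(\lambda_k-t)$. Again
  $R_S(\lambda_k)>0$ for $k\in M\setminus S$. We have
  \begin{equation}
    \label{eq:dn-fractions}
    \frac{R_S(t)}{\lambda_0-t}
    =\sum_{k\in S\cup\{0\}}\frac{a_k^S}{\lambda_k-t}\,,
  \end{equation}
  where $a_0^S=R_S(\lambda_0)=\prod_{k\in S}(1-\varepsilon_k)$ and
  $a_n^S=\varepsilon_nR_{S\setminus\{n\}}(\lambda_n)$ for
  $n\in S$. These coefficients are positive, and their sum is $1$.

  If $\sum_k\varepsilon_k<\infty$, the products (\ref{eq:dn-a})
  converge absolutely, because
  $\abs{\lambda_k-\lambda_0}/\abs{\lambda_k-\lambda_n}\to1$ as
  $\abs{k}\to\infty$. So $a_k^S\to a_k>0$ as $S\uparrow M'$, and
  $\sum_ka_k\le1$. Put $t=\nu_n$ in (\ref{eq:dn-fractions}) and
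  pass to the limit as in Lemma \ref{lem:system}. This gives
  $\sum_ka_k/(\nu_n-\lambda_k)=0$, so a positive multiple of
  $\{a_k\}_k$ solves (\ref{eq:dn-system}).

  Conversely, let $\{p_k\}_k$ be a positive solution. Since
  $1/R_S(t)-1$ is a linear combination of the functions
  $(\nu_n-t)^{-1}$, $n\in S$, we get
  \begin{equation}
    \label{eq:dn-key}
    \sum_{k\in M\setminus S}\frac{p_k}{R_S(\lambda_k)}=1\,.
  \end{equation}
  The term $k=0$ shows that $a_0^S\ge p_0$. Hence
  $\sum_k\varepsilon_k<\infty$ and $c:=p_0/a_0\le1$. For $n\in S$,
  subtract (\ref{eq:dn-key}) from the same identity for
  $S\setminus\{n\}$ and divide by $\varepsilon_n$:
  \begin{equation*}
    \frac{p_n}{a_n^S}=\frac{p_0}{a_0^S}
    +(\lambda_n-\lambda_0)\sum_{k\in M'\setminus S}
    \frac{p_k}{R_S(\lambda_k)(\lambda_n-\lambda_k)}\,.
  \end{equation*}
  By (\ref{eq:dn-key}) the last sum tends to zero as
  $S\uparrow M'$. Thus $p_n=ca_n$ for all $n\in M$, and
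  $1=c\sum_ka_k\le c\le1$.
\end{proof}

\begin{theorem}[Fu and Hochstadt \cite{FH}, Teschl \cite{Te}]
  \label{thm:dn-unique}
  If $J(g)$ has discrete spectrum, then $\sigma(J(g))$ and
  $\sigma(J_\infty(g))$ determine $J$ and, when $J\ne J^*$, also
  $g$.
\end{theorem}
\begin{proof}
  The numbers $\alpha_k^{-1}$ solve (\ref{eq:dn-system}), so they
  are given by (\ref{eq:dn-a}). Now apply Lemma \ref{lem:measure}.
\end{proof}

\subsection{Characterization of the spectra}

\begin{theorem}
  \label{thm:dn}
  Two infinite real sequences $\{\lambda_k\}_k$ and $\{\nu_k\}_k$
  with no finite accumulation points are the spectra of $J(g)$ and
  $J_\infty(g)$, respectively, for some $J(g)$ if and only if they
  can be listed as in (\ref{eq:dn-order}),
  $\sum_{k\in M'}\varepsilon_k<\infty$, and conditions c) and d)
  of Theorem \ref{thm:main} hold with $\tau_k^{-1}$ replaced by
  the numbers $a_k$ in (\ref{eq:dn-a}). The operator $J(g)$ is
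  then unique.
\end{theorem}
\begin{proof}
  For a given $J(g)$ the numbers $\alpha_k^{-1}$ solve
  (\ref{eq:dn-system}), so necessity follows from Lemmas
  \ref{lem:dn} and \ref{lem:measure}. Conversely, under the stated
  conditions these lemmas provide an operator $J(g)$ with spectral
  measure $\sum_ka_k\delta_{\lambda_k}$. Its function $F$ vanishes
  at every $\nu_n$, and these points exhaust the zeros of $F$.
  Hence $\sigma(J_\infty(g))=\{\nu_k\}_k$. Uniqueness is Theorem
  \ref{thm:dn-unique}.
\end{proof}

This is \cite[Theorem 4.3]{SW}, except that a convergent series
takes the place of a limit along the imaginary axis. The Appendix
shows that the two formulations agree.

\appendix
\section*{Appendix: The two forms of the Dirichlet-Neumann
  conditions}
In \cite{SW} the second sequence is written $\{\mu_k\}_{k\in M}$.
If the sequences are not bounded above, then
$\lambda_k<\mu_k<\lambda_{k+1}$, and we set $j:=1$. Otherwise
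$\mu_k<\lambda_k<\mu_{k+1}$, and we set $j:=-1$. For $k\ne0$ both
$\lambda_k$ and $\mu_k$ have the sign of $k$. Let
\begin{equation*}
  \Phi(\zeta):=\frac{\mu_0-\zeta}{\lambda_0-\zeta}
  \prod_{k\in M'}\frac{1-\zeta/\mu_k}{1-\zeta/\lambda_k}\,.
\end{equation*}
The product converges because, by interlacing,
$\sum_{k\in M'}\abs{1/\lambda_k-1/\mu_k}$ is dominated by
telescoping series. The condition in \cite{SW} is that
$L:=\lim_{\xi\to\infty}\I\xi\,\Phi(\I\xi)$ exist, be finite, and
have the sign of $-j$. (The first factor of $\Phi$, which tends to
$1$, is omitted there.) The weights are defined there by
\begin{equation*}
  \tau_n^{-1}=-L^{-1}\lim_{\zeta\to\lambda_n}
  (\lambda_n-\zeta)\Phi(\zeta)\,.
\end{equation*}

In our notation $\nu_k=\mu_{k-j}$ for $jk>0$, and $\nu_k=\mu_k$
for $jk<0$. Since $1-\zeta/\mu_k\to1$ as $\abs{k}\to\infty$, we
may regroup the factors:
\begin{equation*}
  \Phi(\zeta)=\frac{\lambda_j}{\lambda_0-\zeta}\,
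  \frac{\nu_j-\zeta}{\lambda_j-\zeta}
  \prod_{k\ne0,j}\frac{1-\zeta/\nu_k}{1-\zeta/\lambda_k}\,.
\end{equation*}
For $k\ne0,j$ we have $0<\nu_k/\lambda_k<1$, so the modulus of the
$k$-th factor at $\zeta=\I\xi$ increases from $1$ to
$\lambda_k/\nu_k$ as $\abs{\xi}$ grows. By monotone convergence,
$\abs{\xi\,\Phi(\I\xi)}\to\abs{C}$, where
$C:=\lambda_j\prod_{k\ne0,j}\lambda_k/\nu_k$. This product is
finite exactly when $\sum_k\varepsilon_k<\infty$. So the condition
of \cite{SW} implies ours.

Conversely, if $\sum_k\varepsilon_k<\infty$, then
\begin{equation*}
  \Phi(\zeta)=\frac{C}{\lambda_0-\zeta}
  \prod_{k\in M'}\left(1+\frac{\nu_k-\lambda_k}{\lambda_k-\zeta}\right).
\end{equation*}
Since $\abs{\lambda_k-\I\xi}\ge\abs{\lambda_k}$, dominated
convergence gives $L=-C$, which has the sign of $-j$. The last
formula also shows that $\tau_n^{-1}=a_n$, with $a_n$ as in
(\ref{eq:dn-a}).

\end{document}
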